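# Completing the square: a short proof of the Oh–Park theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Park showed that the leafwise de Rham complex of a presymplectic manifold $(Y,\omega)$ carries an $L_\infty$ structure, independent of choices up to isomorphism, whose Maurer–Cartan equation describes coisotropic deformations of $Y$. We derive all of this from one identity, obtained by completing the square in $\omega+da$. Its exterior derivative gives the $L_\infty$ relations. The same relations on $Y\times\mathbb R$ give independence of choices. Along the graph of a section, the identity gives the coisotropy criterion.

## 1. Introduction

The main theorem of Oh and Park [OP, Theorems 9.4, 10.1 and 11.1] has three parts: the existence of the $L_\infty$ structure, its independence of a splitting, and the geometric meaning of its Maurer–Cartan equation.

**Previous proofs.** The original proof uses supergeometry on a symplectic thickening of $Y$. The simplest proof I know in the literature combines three later results.

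1. *Existence.* Cattaneo and Felder [CF] apply Voronov's theorem on higher derived brackets [V1] to the ambient Poisson bivector. To get the Oh–Park formulas, one builds the thickening, inverts its symplectic form, and expands iterated Schouten brackets.
2. *Independence.* Two thickenings are identified by a Moser argument [G]. Cattaneo and Schätz [CS] prove that an isotopy of tubular neighbourhoods induces an $L_\infty$ isomorphism of derived brackets.
3. *Deformations.* Schätz and Zambon identify the Maurer–Cartan series with the normal part of a translated Poisson bivector and prove its convergence [SZ1]. They also identify gauge equivalence with Hamiltonian equivalence [SZ2].

Derived brackets remain the standard route; see [LOTV] and the recent [AM]. That method also covers Poisson and Jacobi ambient manifolds, which are not treated in [OP] or here.

**What is new.** The theorem is known, and the contribution is the proof.

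- Existence follows from $d\omega=0$ and the Leibniz rule, in one step for all arities.
- Independence follows from existence on $Y\times\mathbb R$. The isomorphism is the solution of the explicit equation (11).
- The geometric statements are read off from the identity used for existence.

The first two parts use no thickening, Poisson bivector, Schouten bracket, derived-bracket theorem, homotopy transfer or Moser argument. The whole proof uses only the Frobenius theorem, Cartan calculus and linear algebra.

**Borrowed ideas.** Encoding brackets by a generating series is standard [K, V1]. Our series is a critical value, an idea related to the odd Legendre transform of Khudaverdian and Voronov [KV] and to Voronov's nonlinear pullbacks [V2]. Integrating a structure over an interval to an isomorphism is Fukaya's pseudo-isotopy method [F], and a flow is also used in [CS]. Vitagliano [Vi] uses the decomposition of $d$ in (1) to construct a different homotopy structure, the Lie–Rinehart algebra of a foliation.

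## 2. The theorem

Let $\omega$ be a closed two-form of constant rank on a manifold $Y$. Its kernel $E$ is tangent to a foliation $\mathcal F$. Let $A=\Gamma(\Lambda^\bullet E^*)$ be the algebra of leafwise forms, with differential $d_{\mathcal F}$. We omit wedge signs and sum over repeated indices.

### The brackets

Choose a splitting $TY=G\oplus E$. It identifies $A$ with the subalgebra of forms on $Y$ killed by contraction with $G$.

Let $y^i$ be the transverse coordinates of a foliation chart, and let $e_i$ be the frame of $G$ dual to the $dy^i$. In the chart, $\Omega(Y)$ is the free graded commutative $A$-algebra on the $dy^i$. We have $\omega=\frac12 w_{ij}\,dy^i dy^j$ with $w$ skew and invertible. The vector fields $[e_i,e_j]$ lie in $E$ and are the components of the curvature of $G$.

For $x\in A$, define a column $\nabla x$ and a skew matrix $F(x)$, both with entries in $A$, by
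$$\nabla_i x=(L_{e_i}x)|_E,\qquad F(x)_{ij}=\iota_{[e_i,e_j]}x .$$
Cartan's formulas give $\iota_{e_i}dx=L_{e_i}x$ and $\iota_{e_j}\iota_{e_i}dx=-F(x)_{ij}$. A third contraction with $G$ gives zero. Hence
$$dx=d_{\mathcal F}x+dy^i\,\nabla_i x-\tfrac12\,dy^i dy^j\,F(x)_{ij}. \tag{1}$$

In particular, $\nabla x$ and $F(x)$ transform as tensors. So for $n\ge2$ the leafwise form
$$T_n(x_1,\dots,x_n)=(\nabla x_1)^{\mathsf T}\,w^{-1}F(x_2)\,w^{-1}\cdots F(x_{n-1})\,w^{-1}\,\nabla x_n$$
is globally defined. Write $\bar x=\deg x-1$ for the degree in $A[1]$, and $\kappa(\sigma)$ for the Koszul sign of a permutation in these degrees. The Oh–Park brackets are $m_1=d_{\mathcal F}$ and
$$m_n(x_1,\dots,x_n)=\frac12\sum_{\sigma\in S_n}\kappa(\sigma)\,(-1)^{\bar x_{\sigma(1)}+\dots+\bar x_{\sigma(n-1)}}\;T_n(x_{\sigma(1)},\dots,x_{\sigma(n)}). \tag{2}$$
They are graded symmetric of degree one on $A[1]$. Section 7 compares our conventions with those of [OP].

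### The thickening

The following notions are needed only for the geometric part of the theorem. Let $\pi:E^*\to Y$ be the projection, $f^\alpha\in A^1$ a local frame, and $p_\alpha$ the corresponding fibre coordinates. Put
$$\theta=p_\alpha\,\pi^*f^\alpha,\qquad \omega_U=\pi^*\omega+d\theta .$$
Let $U\subset E^*$ be the open neighbourhood of the zero section on which $F(p)w^{-1}$ has spectral radius less than one. We will see that $\omega_U$ is symplectic on $U$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega_U=dH$.

By a *section* we mean either a smooth section $s$ of $U$ or a formal section $s\in\varepsilon A^1[[\varepsilon]]$. Its graph is cut out by the functions $u_\alpha=p_\alpha-s_\alpha$. In the formal case, restriction to the graph means substitution of $p=s$ in Taylor series.

A section is *coisotropic* if the Poisson brackets $X_{u_\alpha}(u_\beta)$ vanish on its graph. A smooth family $s_t$ of coisotropic sections is a *Hamiltonian isotopy* if $\partial_t+X_{H_t}$ is tangent to the family of graphs for some functions $H_t$ on $U$. In the formal case, $H_t$ and the functions $h_t$ below are series in $\varepsilon$ without constant term.

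**Theorem.** *Let $(Y,\omega)$ be any presymplectic manifold.*

**(A)** *For every splitting $G$, the brackets $m_n$ form an $L_\infty$ structure on $A[1]$ with $m_1=d_{\mathcal F}$, that is, a strong homotopy Lie algebroid.*

**(B)** *Any two splittings determine a canonical $L_\infty$ isomorphism between their structures. Its linear part is the identity and its components are multidifferential operators. Exchanging the splittings gives its inverse.*

**(C)** *For every section $s$, the series $\sum_{n\ge1}\frac1{n!}m_n(s,\dots,s)$ converges, pointwise in the smooth case and $\varepsilon$-adically in the formal case. It vanishes if and only if $s$ is coisotropic. A family $s_t$ of coisotropic sections is a Hamiltonian isotopy if and only if it satisfies the gauge equation*
$$\dot s_t=\sum_{n\ge0}\frac1{n!}\,m_{n+1}(s_t,\dots,s_t,h_t)$$
*for some functions $h_t$ on $Y$.*

Gotay's theorem [G] says that if $Y$ is coisotropic in a symplectic manifold, with induced form $\omega$, then a neighbourhood of $Y$ is symplectomorphic, relative to $Y$, to a neighbourhood of the zero section in $(U,\omega_U)$. As in [OP], this carries (C) over to any ambient symplectic manifold. It is not used in the proof.

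## 3. Generating series

We first restate the definitions in a form that absorbs the signs.

Let $R=\mathbb R\oplus\mathfrak n$ be a finite-dimensional graded commutative algebra with $\mathfrak n$ a nilpotent ideal. A *point* is an element $a\in A\otimes\mathfrak n$ of total degree one, for some such $R$. It has degree zero in $A[1]\otimes R$. Multilinear maps on $A[1]$ extend by the Koszul rule
$$g_n(x_1c_1,\dots,x_nc_n)=(-1)^{\sum_{i<j}(\deg c_i)\,\bar x_j}\,g_n(x_1,\dots,x_n)\,c_1\cdots c_n,\qquad c_i\in R .$$

A family $(g_n)_{n\geq1}$ of graded symmetric maps has the *series*
$$g(a)=\sum_{n\ge1}\frac1{n!}\,g_n(a,\dots,a),$$
which is a finite sum at each point. The series determines the family. Indeed, let $R$ be generated by $c_1,\dots,c_n$ with $\deg c_i=-\bar x_i$ and relations $c_i^2=0$. The coefficient of $c_1\cdots c_n$ in $g(\sum x_ic_i)$ is then $\pm g_n(x_1,\dots,x_n)$.

Let $Q$ be the series of $(m_n)$, and adjoin to $R$ a variable $\tau$ of degree $-1$, so that $\tau^2=0$. By multilinearity,
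$$g\big(a+Q(a)\tau\big)=g(a)+\sum_{p\ge0,\ q\ge1}\frac1{p!\,q!}\,g_{p+1}\big(m_q(a,\dots,a),a,\dots,a\big)\,\tau .$$
There are $\binom{p+q}{q}$ shuffles of type $(q,p)$. So the coefficient of $\tau$ is the series of the family
$$(g\circ m)_n(x_1,\dots,x_n)=\sum_{p+q=n}\ \sum_{\sigma\in \mathrm{Sh}(q,p)}\kappa(\sigma)\,g_{p+1}\big(m_q(x_{\sigma(1)},\dots,x_{\sigma(q)}),x_{\sigma(q+1)},\dots,x_{\sigma(n)}\big).$$
By definition, the $L_\infty$ relations say that $m\circ m=0$. They are therefore equivalent to
$$Q\big(a+Q(a)\tau\big)=Q(a)\qquad\text{for all points }a. \tag{3}$$

Similarly, let $(\phi_n)$ be a family of degree zero with series $\Phi$. It is an $L_\infty$ morphism from $m$ to $m'$ when $\phi\circ m$ equals the Koszul-signed sum of the terms $m'_l(\phi(\cdots),\dots,\phi(\cdots))$ over all partitions of the arguments. That sum has series $Q'(\Phi(a))$, where $Q'$ is the series of $m'$. So the morphism condition is
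$$\Phi\big(a+Q(a)\tau\big)=\Phi(a)+Q'(\Phi(a))\,\tau\qquad\text{for all points }a. \tag{4}$$
Composition of morphisms is composition of series.

We now compute $Q$. Let $d$, $\nabla$ and $F$ act on the first factor of $A\otimes R$. The entries of $F(x)$ have degree $\bar x$, and those of $\nabla x$ have degree $\bar x+1$. Suppose $\deg c_i=-\bar x_i$, and evaluate the product $T_n(x_1c_1,\dots,x_nc_n)$ in the algebra $A\otimes R$. Moving the $c_i$ to the right produces the Koszul sign times $(-1)^{\bar x_1+\dots+\bar x_{n-1}}$, which is the extra sign in (2). Thus, for $n\geq2$,
$$\frac1{n!}\,m_n(a,\dots,a)=\frac12\,(\nabla a)^{\mathsf T}\,w^{-1}\big(F(a)\,w^{-1}\big)^{n-2}\,\nabla a .$$
Summing the geometric series gives
$$Q(a)=d_{\mathcal F}a+\tfrac12\,(\nabla a)^{\mathsf T}M_a^{-1}\,\nabla a,\qquad M_a=w-F(a). \tag{5}$$

## 4. Completing the square: proof of (A)

Let $a\in A\otimes R$ be any element of degree one for which $M_a$ is invertible, and define $Q(a)$ by (5). Every point is such an element. The identities to be proved are local, so we work in a foliation chart.

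The matrix $M=M_a$ is skew with even entries. The columns $b=\nabla a$ and $dy$ have odd entries. By (1),
$$\omega+da=d_{\mathcal F}a+dy^{\mathsf T}b+\tfrac12\,dy^{\mathsf T}M\,dy .$$
Put $\eta_a=dy+M^{-1}b$. Then $\eta_a^{\mathsf T}=dy^{\mathsf T}-b^{\mathsf T}M^{-1}$, and so
$$\eta_a^{\mathsf T}M\eta_a=dy^{\mathsf T}M\,dy+2\,dy^{\mathsf T}b-b^{\mathsf T}M^{-1}b .$$
This proves the key identity
$$\boxed{\ \omega+da=Q(a)+\tfrac12\,\eta_a^{\mathsf T}M_a\,\eta_a\ } \tag{6}$$

Let $r_a:\Omega(Y)\otimes R\to A\otimes R$ be the algebra homomorphism that fixes $A\otimes R$ and substitutes $-M^{-1}b$ for $dy$. Thus $r_a(\eta_a)=0$ and $r_a(\omega+da)=Q(a)$.

**Lemma.** *We have*
$$r_a\big(dQ(a)\big)=0. \tag{7}$$
*If $x\in A\otimes R$ and $\tau$ is a new variable with $\tau^2=0$ and $\deg(x\tau)=1$, then*
$$Q(a+x\tau)=Q(a)+r_a(dx)\,\tau. \tag{8}$$

*Proof.* Apply $d$ to (6). The left side is closed. By the Leibniz rule, every term of $d(\eta_a^{\mathsf T}M_a\eta_a)$ still contains an entry of $\eta_a$ as a factor, so $r_a$ kills it. This gives (7).

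Next write (6) for $a+x\tau$ and apply $r_a$, extended so that it fixes $\tau$. The left side becomes $Q(a)+r_a(dx)\tau$. Since $\eta_{a+x\tau}\equiv\eta_a$ modulo $\tau$, the entries of $r_a(\eta_{a+x\tau})$ are multiples of $\tau$. The quadratic term therefore vanishes, and the right side becomes $Q(a+x\tau)$. This gives (8). ∎

Take $x=Q(a)$ in (8) and use (7). The result is (3), which proves (A). ∎

## 5. The cylinder: proof of (B)

Let $G_0$ and $G_1$ be splittings, with projections $\Pi_0,\Pi_1:TY\to E$. The splitting $G_t=\ker\big((1-t)\Pi_0+t\Pi_1\big)$ has the frame
$$e_i^t=e_i^0+tB_i,\qquad B_i=e_i^1-e_i^0\in\Gamma(E).$$
Denote its associated objects by $\nabla^t$, $F^t$, $M^t$ and $Q_t$. Let $B(x)$ be the column $(\iota_{B_i}x)$.

Pull $\omega$ back to $Y\times\mathbb R$. The result is presymplectic with kernel $E\oplus\mathbb R\partial_t$, and the $G_t$ together form a complement to this kernel. By (A), the resulting series $\widetilde Q$ satisfies (3).

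A smooth path $\mathbf a=(a_t)$ of points for $Y$ is the same thing as a point for $Y\times\mathbb R$ with no $dt$ term. For such a path,
$$\widetilde d_{\mathcal F}\mathbf a=d_{\mathcal F}a_t+dt\,\dot a_t,\qquad \widetilde\nabla\mathbf a=\nabla^ta_t+dt\,B(a_t),\qquad \widetilde F(\mathbf a)=F^t(a_t). \tag{9}$$
Here we used that the $e_i^t$ are tangent to the slices $Y\times\{t\}$, and that
$$\iota_{\partial_t}L_{e_i^t}\mathbf a=\iota_{[\partial_t,e_i^t]}\mathbf a=\iota_{B_i}\mathbf a .$$
Substituting (9) into (5) gives
$$\widetilde Q(\mathbf a)=Q_t(a_t)+dt\,\Big(\dot a_t+B(a_t)^{\mathsf T}(M^t_{a_t})^{-1}\nabla^ta_t\Big). \tag{10}$$
Call the path *horizontal* if $\widetilde Q(\mathbf a)$ has no $dt$ term, that is, if
$$\dot a_t=Z_t(a_t),\qquad Z_t(a)=-B(a)^{\mathsf T}\big(w-F^t(a)\big)^{-1}\nabla^ta. \tag{11}$$

**Solving the equation.** The series $Z_t$ has no constant or linear term. Hence, if two points agree modulo $\mathfrak n^j$, their images under $Z_t$ agree modulo $\mathfrak n^{j+1}$. As $\mathfrak n$ is nilpotent, the equation
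$$a_t=a+\int_0^tZ_{t'}(a_{t'})\,dt'$$
has exactly one solution for each point $a$, reached after finitely many iterations.

Each homogeneous term of $Z_t$ is a multidifferential operator that is polynomial in $t$. The iteration therefore expresses $a_1$ as $\Phi(a_0)$, where $\Phi$ is the series of a family of multidifferential operators $\phi_n$. These have degree zero, do not depend on $R$, and satisfy $\phi_1=\mathrm{id}$.

Exchanging $G_0$ and $G_1$ replaces $t$ by $1-t$ and $B$ by $-B$. This runs (11) backwards, so it produces $\Phi^{-1}$.

**The morphism property.** Let $\mathbf a$ be horizontal, and let $\tau$ have degree $-1$. Then
$$\mathbf a'=\mathbf a+\widetilde Q(\mathbf a)\,\tau=\big(a_t+Q_t(a_t)\,\tau\big)_t$$
has no $dt$ term, so it is again a path. By (3) on $Y\times\mathbb R$, we have $\widetilde Q(\mathbf a')=\widetilde Q(\mathbf a)$. Hence $\mathbf a'$ is horizontal too, and its endpoints satisfy $\Phi(a'_0)=a'_1$. Explicitly,
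$$\Phi\big(a_0+Q_0(a_0)\tau\big)=\Phi(a_0)+Q_1(\Phi(a_0))\,\tau .$$
This is (4). The construction involved no choice beyond $G_0$ and $G_1$, so (B) is proved. ∎

All these constructions commute with presymplectic diffeomorphisms. The isomorphism class of the $L_\infty$ algebra is therefore an invariant of $(Y,\omega)$. In particular, it is the same for Hamiltonian isotopic coisotropic submanifolds.

## 6. Graphs: proof of (C)

Let $s$ be a section. The geometric series leading to (5) converges, by the definition of $U$ in the smooth case and $\varepsilon$-adically in the formal case. So the Maurer–Cartan series sums to $Q(s)$, which we write as $\frac12Q_{\alpha\beta}f^\alpha f^\beta$ with $Q_{\alpha\beta}$ skew. The computation below is the same in both cases, with coefficients in $C^\infty(Y)$ or $C^\infty(Y)[[\varepsilon]]$. We suppress $\pi^*$.

Since $\theta=s+u_\alpha f^\alpha$, identity (6) shows that at the points of the graph $u=0$,
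$$\omega_U=\omega+ds+du_\alpha\,f^\alpha=\tfrac12\,\eta_s^{\mathsf T}M_s\,\eta_s+\tfrac12\,Q_{\alpha\beta}f^\alpha f^\beta+du_\alpha\,f^\alpha. \tag{12}$$
The forms $\eta_s^i$, $f^\alpha$, $du_\alpha$ are a coframe of $E^*$ along the graph, and $M_s$ is invertible. So (12) is nondegenerate. Every element of $U$ lies on the graph of a local section, so $\omega_U$ is symplectic on $U$.

**Coisotropy.** In the dual frame, let $v_\alpha$ be dual to $f^\alpha$ and let $z^\alpha$ be dual to $du_\alpha$. By (12),
$$\iota_{v_\alpha}\omega_U=Q_{\alpha\beta}f^\beta-du_\alpha,\qquad \iota_{z^\beta}\omega_U=f^\beta .$$
Therefore, along the graph,
$$X_{u_\alpha}=-v_\alpha+Q_{\alpha\beta}z^\beta,\qquad X_{u_\alpha}(u_\beta)=Q_{\alpha\beta}.$$
Thus $s$ is coisotropic if and only if $Q(s)=0$.

**Hamiltonian isotopies.** Suppose $Q(s)=0$. Let $H$ be a function on $U$ and put $h=s^*H$. Along the graph,
$$X_H(u_\alpha)=-X_{u_\alpha}(H)=v_\alpha(H).$$
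The vector $v_\alpha$ is tangent to the graph. So $v_\alpha(H)$ is the coefficient of $f^\alpha$ when $dh$ is expanded in the coframe $(\eta_s^i,f^\alpha)$ of $Y$. Since $r_s$ kills $\eta_s$ and fixes the $f^\alpha$, we obtain
$$X_H(u_\alpha)\,f^\alpha=r_s(dh)=\sum_{n\ge0}\frac1{n!}\,m_{n+1}(s,\dots,s,h). \tag{13}$$
The second equality is (8) with $x=h$ and $\deg\tau=1$. The series converges as before, because $F(s+h\tau)=F(s)$.

For a family $s_t$, the field $\partial_t+X_{H_t}$ is tangent to the graphs exactly when it annihilates each $u_\alpha=p_\alpha-(s_t)_\alpha$ along them. This condition reads $\dot s_t=X_{H_t}(u_\alpha)f^\alpha$. By (13), it is the gauge equation with $h_t=s_t^*H_t$. Every family $h_t$ arises in this way, from $H_t=\pi^*h_t$. This proves (C). ∎

The obstruction criteria [OP, Theorems 11.2 and 11.4] follow quickly.

**Corollary.** *Let $s_1\in A^1$ be $d_{\mathcal F}$-closed. If there is a formal coisotropic section $s=\varepsilon s_1+\varepsilon^2s_2+\cdots$, then $m_2(s_1,s_1)$ is $d_{\mathcal F}$-exact. If $H^2(A,d_{\mathcal F})=0$, such a section always exists.*

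*Proof.* The coefficient of $\varepsilon^2$ in $Q(s)$ is $d_{\mathcal F}s_2+\frac12m_2(s_1,s_1)$, which gives the first claim.

For the second, start from $s=\varepsilon s_1$. Suppose $Q(s)=\varepsilon^No+O(\varepsilon^{N+1})$ with $N\ge2$. Modulo $\varepsilon$, the map $r_s$ is restriction to $E$. So the coefficient of $\varepsilon^N$ in (7) reads $d_{\mathcal F}o=0$. Write $o=d_{\mathcal F}c$ and replace $s$ by $s-\varepsilon^Nc$. Then $Q(s)=O(\varepsilon^{N+1})$, and we continue by induction. ∎

## 7. Comparison of conventions

Formula (2) is the bracket formula of [OP, §9], with the signs and the numerical factor fixed so that the Maurer–Cartan equation is exactly their master equation [OP, Theorem 7.1]. Indeed, in leaf coordinates $q^\alpha$, the equation $Q(s)=0$ reads
$$\nabla_is_\alpha\;(M_s^{-1})^{ij}\;\nabla_js_\beta=\frac{\partial s_\alpha}{\partial q^\beta}-\frac{\partial s_\beta}{\partial q^\alpha},\qquad (M_s)_{ij}=w_{ij}-s_\gamma F^\gamma_{ij},$$
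where $[e_i,e_j]=F^\gamma_{ij}\,\partial/\partial q^\gamma$.

Oh and Park write the first two brackets as $(-1)^{k}d_{\mathcal F}x$ and $(-1)^{k(l+1)}\{x,x'\}$ for $x\in A^k$ and $x'\in A^l$, where their transverse bracket $\{\,,\}$ corresponds to our $T_2$. These signs result from transporting our structure along the linear automorphism that multiplies $A^k$ by $-(-1)^{k(k-1)/2}$. In degree one this is the reflection $s\mapsto-s$, which also carries our form $\pi^*\omega+d\theta$ to their form $\pi^*\omega-d\theta$.
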